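# Pimsner's theorem for subproduct systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viselter gave sufficient conditions for a covariant representation of a subproduct system to extend to a \*-representation of the Toeplitz algebra. We replace his limit condition by a necessary and sufficient one, valid in both the C\*- and the W\*-setting. We show that his hypotheses describe exactly the representations with no nontrivial coextension. We characterize the finite-dimensional systems for which they are necessary, and answer his converse question negatively. The same method gives the C\*-envelope of the tensor algebra of every subproduct system of C\*-correspondences.

## 1. Introduction

### Setting

We follow [V1]. Let $X=(X(n))_{n\ge0}$ be a standard subproduct system over $M=X(0)$, in either the C\*- or the W\*-setting. Put $E=X(1)$, and let $p_n$ be the projection of $E^{\otimes n}$ onto $X(n)$. On $\mathcal F=\bigoplus_nX(n)$, let $Q_n$ and $Q_{\ge n}$ be the projections onto the indicated levels. The shifts $S_n(\zeta)\xi=p_{n+m}(\zeta\otimes\xi)$, for $\zeta\in X(n)$ and $\xi\in X(m)$, generate the Toeplitz C\*-algebra $\mathcal T$ and the norm-closed tensor algebra $\mathcal T_+$. Put $\mathcal T^1=\mathcal T+\mathbb C1$.

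A *representation* is a completely contractive covariant representation $T=(T_n)$ of $X$ on a Hilbert space $H$. Thus $\sigma=T_0$ is nondegenerate (and normal in the W\*-setting), and $\widetilde T_n(\zeta\otimes h)=T_n(\zeta)h$ defines a contraction $X(n)\otimes_\sigma H\to H$. We call $T$:

- *extendable* if $T_n(\zeta)=\pi(S_n(\zeta))$ for a \*-representation $\pi$ of $\mathcal T$;
- *induced* if it is unitarily equivalent to $S\otimes1$ on some $\mathcal F\otimes_M\mathcal D$;
- *fully coisometric* if all $\widetilde T_n$ are coisometries;
- *relatively isometric* if all $\widetilde T_n$ are partial isometries and $\Delta T_n(\zeta)^*T_n(\zeta)\Delta=\sigma(\langle\zeta,\zeta\rangle)\Delta$ for all $n,\zeta$, where $\Delta=1-\widetilde T_1\widetilde T_1^*$.

By the Wold decomposition [V1, Theorem 3.7], $T$ is relatively isometric if and only if it is the direct sum of an induced and a fully coisometric representation. The latter acts on the range of $\lim_n\widetilde T_n\widetilde T_n^*$.

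For fully coisometric $T$, Viselter's condition is
$$
\lim_{\ell\to\infty}\big\|(p_{m+\ell}\otimes1)(\eta\otimes\widetilde T_\ell^*h)\big\|=\|T_m(\eta)h\|\qquad(m\ge1,\ \eta\in X(m),\ h\in H).\tag{V}
$$
Let $\mathcal V$ be the class of relatively isometric representations whose fully coisometric part satisfies (V). It is closed under finite direct sums and under direct summands.

### Previously known results

For product systems, $T$ is extendable if and only if $T_1(\zeta)^*T_1(\xi)=\sigma(\langle\zeta,\xi\rangle)$ (Pimsner [P]). For general subproduct systems, the best result I know is Viselter's main theorem [V1, Theorems 4.3 and 5.1]:

> In the C\*-setting, every $T\in\mathcal V$ is extendable.

Viselter raised the question of the converse when $E$ is a finite-dimensional Hilbert space, and noted that no general criterion was known even in that case. He later showed that relative isometry need not be necessary when $\dim E=\infty$ [V2, §3].

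Later work treats particular classes, including monomial ideals [KaS], stochastic matrices [DM] and Temperley–Lieb systems [HN]. For commutative systems with finite-dimensional fibres, the recent proofs of the Arveson–Douglas conjecture [BD, DFT] show that the extendable fully coisometric representations are the normal ones.

The C\*-envelope of $\mathcal T_+$ is known for product systems [KK], commutative systems [DRS, KeS], many monomial ideals [KaS], and classes of Markov chains [DM, DGP]. Viselter asked for a general description [V2, §6, Question 4].

### New results

Let
$$
\mathcal G=\operatorname{span}\big(\{1\}\cup\{S_n(\zeta)^*S_n(\xi):n\ge0,\ \zeta,\xi\in X(n)\}\big).
$$
Call $T$ **Gram positive** if $S_n(\zeta)^*S_n(\xi)\mapsto T_n(\zeta)^*T_n(\xi)$ defines a unital completely positive (ucp) map $\mathcal G\to B(H)$.

Call $X$ *proper* if $M$ acts by compact operators on every $X(n)$. Systems of finite-dimensional Hilbert spaces are proper.

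**Theorem A (main theorem).** *Let $X$ be any subproduct system, in either setting.*

1. *A relatively isometric representation, in particular a fully coisometric one, is extendable if and only if it is Gram positive.*
2. *If $X$ is proper, a representation is extendable if and only if it is relatively isometric and Gram positive.*

For a product system, Gram positivity is exactly Pimsner's relation, so part 1 contains his theorem. For $E=\mathbb C^d$, Gram positivity says that, for finitely many scalar matrices $c_{\alpha\beta}$ indexed by pairs of words of equal length,
$$
\sum c_{\alpha\beta}\otimes S_\alpha^*S_\beta\ge0\quad\Longrightarrow\quad\sum c_{\alpha\beta}\otimes T_\alpha^*T_\beta\ge0 .
$$
The left side is block diagonal, with finite blocks built linearly from the projections $p_n$. For non-proper $X$, Theorem A does not classify the extendable representations that fail to be relatively isometric.

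The next theorem identifies what Viselter's hypotheses cover. A representation $R$ on $K\supseteq H$ is a *coextension* of $T$ (a "dilation" in [V1]) if $R_n(\zeta)^*|_H=T_n(\zeta)^*$ for all $n,\zeta$. Call $T$ *extremal* if $H$ reduces every coextension.

**Theorem B.** *Let $X$ be any subproduct system, in either setting.*

1. *Every representation has a coextension in $\mathcal V$. For fully coisometric $T$, the dilation constructed in [V1, Theorem 4.1] is fully coisometric and satisfies (V).*
2. *$T\in\mathcal V$ if and only if $T$ is extremal. Moreover, (V) for $m=1$ implies (V) for all $m$.*
3. *Every $T\in\mathcal V$ is Gram positive, hence extendable.*

Part 1 answers the question in [V1, Remark 4.2]. Part 3 derives Viselter's theorem from Theorem A and extends it to the W\*-setting.

For $M=\mathbb C$ and $E=\mathbb C^d$, write $S_i=S_1(e_i)$, $\mathcal E=\overline{\operatorname{span}}\{S_\alpha S_\beta^*\}$ and $\mathcal O(X)=\mathcal T/\mathcal K(\mathcal F)$.

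**Theorem C.** *Let $M=\mathbb C$ and $E=\mathbb C^d$. The following are equivalent:*

1. *Every extendable representation belongs to $\mathcal V$.*
2. *$\varepsilon_n:=\sup_{\ell\ge n}\|(p_{n+1}\otimes1)(1\otimes p_\ell)-p_{\ell+1}\|\to0$, where the operators act on $E^{\otimes(\ell+1)}$.*
3. *$\sum_iS_i^*S_i\in\mathcal E$.*

*Call $X$ $q$-commuting if $S_iS_j=qS_jS_i$ for $i<j$. If $|q|=1$, every $q$-commuting system satisfies these conditions. If $0<|q|\ne1$, they fail for a $q$-commuting system with $d=3$ and four quadratic relations.*

When $q$ is a root of unity, the proof uses the preprint [BD]. Nothing else here depends on it.

The converse can in fact fail as badly as possible.

**Theorem D.** *There is a system with $E=\mathbb C^3$ whose fully coisometric representations are the triples $(T_1,T_2,0)$ with $T_1T_1^*+T_2T_2^*=1$. All of them are extendable, but (V) holds only when $T_1,T_2$ are Cuntz isometries. Its algebras $\mathcal T$ and $\mathcal O(X)$ are not exact, hence not nuclear.*

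Finally, work in the C\*-setting. Let $\mathcal B$ be the smallest C\*-subalgebra of $\mathcal T$ that contains $S_0(M)$ and is closed under all maps $b\mapsto S_n(\zeta)^*bS_n(\xi)$. Write $\hat a=S_0(a)Q_0$, and define ideals of $M$ by
$$
J_0=\{a:\hat a\in\mathcal B\},\qquad J_X=\{a:\hat a\in\mathcal T,\ aJ_0=0\}.
$$

**Theorem E.** *For every subproduct system of C\*-correspondences,*
$$C^*_{\rm env}(\mathcal T_+)=\mathcal T/\mathcal K(\mathcal FJ_X).$$
*In particular, for $E=\mathbb C^d$ the envelope is $\mathcal T$ if $Q_0\in\mathcal B$, and is $\mathcal O(X)$ otherwise.*

**Sources of ideas.** The proof of Theorem A is in the spirit of Agler's model theory [A] and Embry's subnormality criterion [Em]. The numbers $\varepsilon_n$ are those of Nachtergaele's martingale method for spin chains [N]. The example with $|q|\neq1$ is modelled on the edge states of [BN]. For monomial ideals, $\mathcal B$ is the coefficient algebra of [KaS]. The ideal $J_X$ imitates Katsura's ideal [Kat].

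## 2. A compression lemma

A *weak representation* satisfies the axioms of a representation, except that $R_0$ may be degenerate or non-normal. If $\pi$ is any \*-representation of $\mathcal T$, then $R=\pi\circ S$ is a weak representation. Indeed, each $\widetilde R_n$ is a contraction because
$$[S_n(\zeta_i)^*S_n(\zeta_j)]\le[S_0(\langle\zeta_i,\zeta_j\rangle)].$$

**Lemma 1.** *Let $R$ be a weak representation on $K$, and let $T$ be a representation on $H\subseteq K$ with $T_n(\zeta)=P_HR_n(\zeta)|_H$ for all $n,\zeta$.*

(a) *If $h\in H$ and $\|\widetilde T_n^*h\|=\|h\|$, then $\widetilde R_n^*h=\widetilde T_n^*h$, and $R_n(\zeta)^*h=T_n(\zeta)^*h$ for all $\zeta\in X(n)$.*

(b) *If $T$ is induced, then $H$ is invariant under $R$.*

*Proof.* We have $\|R_0(a)h\|^2=\langle T_0(a^*a)h,h\rangle=\|P_HR_0(a)h\|^2$, so $H$ reduces $R_0$. Hence $X(n)\otimes H\subseteq X(n)\otimes K$, and $\widetilde T_n$ is a compression of $\widetilde R_n$.

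(a) The vector $\widetilde T_n^*h$ is an orthogonal projection of $\widetilde R_n^*h$, whose norm is at most $\|h\|$. So the two are equal. Now apply the adjoint of $k\mapsto\zeta\otimes k$.

(b) Write $H=\mathcal F\otimes\mathcal D$, and let $\delta\in\mathcal D=X(0)\otimes\mathcal D$. Then
$$\|R_n(\zeta)\delta\|\le\|\zeta\otimes\delta\|=\|T_n(\zeta)\delta\|,$$
so $R_n(\zeta)\delta=T_n(\zeta)\delta$. These vectors span a dense subspace of $H$, and $R_m(\eta)R_n(\zeta)\delta=R_{m+n}(p_{m+n}(\eta\otimes\zeta))\delta\in H$. ∎

Give $S_n(\zeta)$ degree $n$ and its adjoint degree $-n$. Averaging over the gauge action gives a ucp map $\mathbb E$ on $\mathcal T^1$ that fixes words of degree zero and kills all other words.

## 3. Proof of Theorem A

**Part 1.** Extendable representations are clearly Gram positive. Conversely, let $T$ be relatively isometric and Gram positive. Its induced part extends by $a\mapsto a\otimes1$, and Gram positivity passes to direct summands. So we may assume that $T$ is fully coisometric.

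Extend the given ucp map to $\mathcal T^1$ by Arveson's theorem, and precompose with $\mathbb E$. We obtain a ucp map $\Phi$ with
$$
\Phi(S_n(\zeta)^*S_m(\xi))=\delta_{nm}\,T_n(\zeta)^*T_m(\xi).\tag{1}
$$
Let $\Phi=V^*\pi(\cdot)V$ be a Stinespring dilation on $K$, and put $R=\pi\circ S$. For each $n$, the vectors $T_n(\xi)h$ span a dense subspace of $H$. By (1), the formulas
$$V_nT_n(\xi)h=R_n(\xi)Vh$$
therefore define isometries $V_n:H\to K$ with mutually orthogonal ranges. Evaluating on the same vectors gives
$$
R_m(\zeta)V_n=V_{n+m}T_m(\zeta).\tag{2}
$$

Thus $\bigoplus_nV_nH$ is invariant under $R$. The restriction is $T'_m(\zeta)=T_m(\zeta)\otimes U^m$, where $U$ is the unilateral shift. Since $T$ is fully coisometric, $(\widetilde T'_m)^*$ is isometric on $V_{n+m}H$. Lemma 1(a) gives
$$
R_m(\zeta)^*V_{n+m}=V_nT_m(\zeta)^*.\tag{3}
$$

Let $w$ be a word of degree $k$ in the generators and their adjoints. By (2) and (3), $w(R)V_n=V_{n+k}w(T)$ for all large $n$. Hence the isometries $W_N=N^{-1/2}\sum_{n=N+1}^{2N}V_n$ satisfy, for large $N$,
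$$
\|w(R)W_N-W_Nw(T)\|\le\sqrt{2|k|/N}\,\|w(T)\|.
$$
For every linear combination $f$ of words it follows that
$$\|f(T)\|=\lim_N\|f(R)W_N\|\le\|f(S)\|.$$
So $f(S)\mapsto f(T)$ is well defined and extends to a \*-representation of $\mathcal T$.

**Part 2.** It remains to show that an extendable $T=\pi\circ S$ is relatively isometric. This extends [V1, Proposition 3.6]. The identity
$$\pi(\widetilde S_n(k\otimes1)\widetilde S_n^*)=\widetilde T_n(k\otimes1)\widetilde T_n^*$$
holds for rank-one $k$, hence for all $k\in\mathcal K(X(n))$. Take $k$ to be the left action of $a\in M$. Since $\widetilde S_n\widetilde S_n^*=Q_{\ge n}$, we get
$$\pi(S_0(a)Q_{\ge n})=\sigma(a)A_n,\qquad A_n:=\widetilde T_n\widetilde T_n^*\in\sigma(M)'.$$
Multiplicativity gives $\sigma(ab)A_n^2=\sigma(ab)A_n$, so $A_n$ is a projection by nondegeneracy. Also $\pi(\hat a)=\sigma(a)\Delta$. Apply $\pi$ to
$$\hat a\,S_n(\zeta)^*S_n(\zeta)\,\hat b=S_0(a\langle\zeta,\zeta\rangle b)Q_0,$$
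and let $a,b$ run through an approximate unit. This gives $\Delta T_n(\zeta)^*T_n(\zeta)\Delta=\sigma(\langle\zeta,\zeta\rangle)\Delta$. ∎

## 4. Proof of Theorem B

**Part 1.** By [V1, Theorem 2.22], every representation has a coextension that is the direct sum of an induced and a fully coisometric representation. So it suffices to treat fully coisometric $T$.

We recall the construction in [V1, Theorem 4.1]. Let $K$ be the inductive limit of the spaces $X(m)\otimes H$ along the contractions
$$u_{m,\ell}=(p_\ell\otimes1)(1\otimes\widetilde T_{\ell-m}^*).$$
The canonical maps $u_m$ into $K$ satisfy $u_m=u_\ell u_{m,\ell}$ and $\|u_mx\|=\lim_\ell\|u_{m,\ell}x\|$. Their ranges have dense union, and $u_0$ identifies $H$ with a subspace of $K$. Viselter proves that
$$
(S_n(\eta)\otimes1)u_{m,\ell}=u_{n+m,n+\ell}(S_n(\eta)\otimes1),\tag{4}
$$
and that $R_n(\eta)u_m=u_{n+m}(S_n(\eta)\otimes1)$ defines a coextension $R$ of $T$. In particular, $\widetilde R_\ell$ restricts to $u_\ell$ on $X(\ell)\otimes H$.

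Fix $k=u_mx$ and put $x_\ell=u_{m,\ell}x$. Then $\widetilde R_\ell x_\ell=k$ and $\|x_\ell\|\to\|k\|$, so
$$
\|\widetilde R_\ell^*k-x_\ell\|^2=\|\widetilde R_\ell^*k\|^2-2\|k\|^2+\|x_\ell\|^2\le\|x_\ell\|^2-\|k\|^2\to0.\tag{5}
$$
The sequence $\|\widetilde R_\ell^*k\|$ is nonincreasing and bounded by $\|k\|$. By (5) it tends to $\|k\|$, so it is constant. Thus $R$ is fully coisometric. By (5) and (4),
$$
\lim_\ell\|(p_{n+\ell}\otimes1)(\eta\otimes\widetilde R_\ell^*k)\|=\lim_\ell\|(S_n(\eta)\otimes1)x_\ell\|=\|R_n(\eta)k\|.
$$
This is (V) on a dense set of vectors, and uniform boundedness extends it to $K$.

**Part 2.** A direct sum of two extremal representations is extremal, since a coextension of the sum coextends each summand. Induced representations are extremal by Lemma 1(b).

Let $T$ be fully coisometric and satisfy (V) for $m=1$, and let $R$ be a coextension. For $h\in H$, Lemma 1(a) gives $\widetilde R_\ell^*h=\widetilde T_\ell^*h$. This vector has norm $\|h\|$, so $h=\widetilde R_\ell\widetilde T_\ell^*h$. Therefore
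$$
R_1(\eta)h=\widetilde R_{\ell+1}(p_{\ell+1}\otimes1)(\eta\otimes\widetilde T_\ell^*h).
$$
Letting $\ell\to\infty$ gives $\|R_1(\eta)h\|\le\|T_1(\eta)h\|=\|P_HR_1(\eta)h\|$. So $H$ is invariant under $R_1(E)$. Since $\widetilde R_{n+1}$ is a restriction of $\widetilde R_1(1\otimes\widetilde R_n)$, it is invariant under all of $R$. Hence $T$ is extremal.

Thus every member of $\mathcal V$ is extremal. Conversely, by part 1 an extremal representation is a direct summand of a member of $\mathcal V$, so it belongs to $\mathcal V$. As only $m=1$ was used above, the last assertion also follows.

**Part 3.** Induced representations are extendable, so let $T$ be fully coisometric and satisfy (V). The maps $\phi_\ell(a)=\widetilde T_\ell(Q_\ell aQ_\ell\otimes1)\widetilde T_\ell^*$ are ucp, and
$$
\langle\phi_\ell(S_m(\eta)^*S_m(\eta))h,h\rangle=\|(p_{m+\ell}\otimes1)(\eta\otimes\widetilde T_\ell^*h)\|^2\to\|T_m(\eta)h\|^2 .
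$$
For $m=0$ this holds exactly, because $\widetilde T_\ell^*$ is an isometric module map. By polarization in $\eta$ and in $h$, the $\phi_\ell$ converge pointwise weakly on $\mathcal G$ to the required ucp map. Theorem A now applies. ∎

## 5. Proof of Theorem C

Systems with $E=\mathbb C^d$ correspond to homogeneous ideals $I$ of the free algebra with $I_0=I_1=0$, via $X(n)=E^{\otimes n}\ominus I_n$. Representations are the row contractions $(T_1,\dots,T_d)$ annihilated by $I$ [SS, §7]. In §§5–6, subscripts on $S$ and $T$ refer to these coordinates. Since $Q_0=1-\sum_iS_iS_i^*$, we have $\mathcal K(\mathcal F)\subseteq\mathcal E$.

### 5.1. The equivalences

Put $G=[S_i^*S_j]\in M_d(\mathcal T)$, and
$$
B_n=(1\otimes\widetilde S_n)(p_{n+1}\otimes1)(1\otimes\widetilde S_n^*)\in M_d(\mathcal E),\qquad D_n=(B_n-G)(1\otimes Q_{\ge n}).
$$
Then $D_n-(B_n-G)$ has finite rank. On $E\otimes X(\ell)$, the operator $D_n$ vanishes for $\ell\le n$, and for $\ell\ge n$ it equals
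$$(1\otimes p_\ell)(p_{n+1}\otimes1)(1\otimes p_\ell)-p_{\ell+1}.$$
Hence $D_n\ge D_{n+1}\ge0$ and $\|D_n\|=\varepsilon_n^2$.

**(1)⇒(2).** A unital \*-representation of $\mathcal T$ is the direct sum of a multiple of the identity representation and a representation $\pi$ vanishing on $\mathcal K(\mathcal F)$. In the identity representation, $D_n\to0$ strongly. The representation $T=\pi\circ S$ is fully coisometric, so it satisfies (V) by hypothesis. Thus
$$
\langle\pi(D_n)(\eta\otimes h),\eta\otimes h\rangle=\|(p_{n+1}\otimes1)(\eta\otimes\widetilde T_n^*h)\|^2-\|\widetilde T_1(\eta\otimes h)\|^2\to0 .
$$
By positivity and boundedness, $\pi(D_n)\to0$ strongly. So $D_n$ decreases to zero at every state of $M_d(\mathcal T)$, and Dini's theorem gives $\|D_n\|\to0$.

**(2)⇒(3).** If $\|D_n\|\to0$, then $G\in M_d(\mathcal E)$.

**(3)⇒(1).** Let $T=\pi\circ S$ be extendable. By Theorem B it has a coextension $R=\rho\circ S$ in $\mathcal V$, with $\rho$ a \*-representation. Since $P_HR_\alpha R_\beta^*|_H=T_\alpha T_\beta^*$, the maps $P_H\rho(\cdot)|_H$ and $\pi$ agree on $\mathcal E$. Hence $\sum_i\|R_ih\|^2=\sum_i\|P_HR_ih\|^2$ for $h\in H$. So $H$ reduces $R$, and $T\in\mathcal V$.

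### 5.2. A counterexample when $|q|\ne1$

Reversing the order of the variables replaces $q$ by $q^{-1}$, so assume $0<|q|<1$. Take variables $z,x,y$, in this order, with relations
$$zx=qxz,\qquad xy=qyx,\qquad zy=yz=0 .$$
The scalars $T_x=1$, $T_y=T_z=0$ form a fully coisometric representation.

In the span of the words with $\ell$ letters $x$ and one letter $y$, the orthogonal complement of the ideal is spanned by $\sum_{k=0}^\ell\bar q^{\,k}x^kyx^{\ell-k}$. With $z$ in place of $y$, it is spanned by $\sum_{k=0}^\ell\bar q^{\,k}x^{\ell-k}zx^k$. Consequently
$$
\|p_{\ell+1}(yx^\ell)\|^2=\|p_{\ell+1}(x^\ell z)\|^2=c_\ell:=\Big(\sum_{k=0}^\ell|q|^{2k}\Big)^{-1}\longrightarrow1-|q|^2>0 .
$$
Since $\widetilde T_\ell^*1=x^\ell$ and $T_y=0$, condition (V) fails at $\eta=y$.

Now consider the unit vectors $\xi_\ell=c_\ell^{-1/2}p_{\ell+1}(x^\ell z)$. The relations give $yx^kz=0$ and $zx^kz=q^kx^kz^2$. So for fixed $n\ge0$,
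$$
\|S_x^n\xi_\ell\|^2=\frac{c_{n+\ell}}{c_\ell}\to1,\qquad S_yS_x^n\xi_\ell=0,\qquad\|S_zS_x^n\xi_\ell\|\le|q|^{n+\ell}c_\ell^{-1/2}\to0 .
$$
Thus $\langle S_\alpha^*S_\beta\xi_\ell,\xi_\ell\rangle\to T_\alpha^*T_\beta$ whenever $|\alpha|=|\beta|$. So $T$ is Gram positive, and it is extendable by Theorem A.

### 5.3. Roots of unity

For $|q|=1$ we show that $\sum_iS_i^*S_i-1$ is compact, which gives condition 3.

We use the following form of the Arveson–Douglas theorem [BD, Theorem 1]. If $(Z_i)$ is the compression of the $d$-shift to the orthogonal complement of a homogeneous submodule of $H_d^2\otimes\mathbb C^r$, then all $[Z_i^*,Z_j]$ are compact.

Suppose $q^k=1$. On $\mathcal D=\ell^2((\mathbb Z/k)^d)$ define unitaries by $u_i\delta_a=q^{a_1+\dots+a_{i-1}}\delta_{a+e_i}$. Then $u_iu_j=\bar q\,u_ju_i$ for $i<j$, so the operators $Z_i=S_i\otimes u_i$ commute. Also $\sum_{|\alpha|=n}Z_\alpha Z_\alpha^*=Q_{\ge n}\otimes1$.

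The Poisson kernel $h\mapsto\sum_\alpha e_\alpha\otimes(Q_0\otimes1)Z_\alpha^*h$ is therefore an isometry into $H^2_d\otimes\mathcal D$ that intertwines the $Z_i^*$ with the backward shifts [V1, Propositions 2.11 and 2.12]. It preserves degrees, so its range is the orthogonal complement of a homogeneous submodule. Hence
$$\sum_i[Z_i^*,Z_i]=\Big(\sum_iS_i^*S_i-1+Q_0\Big)\otimes1$$
is compact.

### 5.4. The remaining unimodular $q$

Let $|q|=1$, with $q$ not a root of unity, and let
$$A=\mathbb C\langle x_1,\dots,x_d\rangle/(x_ix_j-qx_jx_i:i<j).$$
As an iterated skew polynomial ring, $A$ is left and right Noetherian [MR, Theorem 1.2.9]. Its Fock space has orthogonal basis $x^a=x_1^{a_1}\cdots x_d^{a_d}$, with $\|x^a\|^2=a!/|a|!$. This holds because each of the $|a|!/a!$ words of content $a$ equals a unimodular multiple of $x^a$. Left multiplication $L_i$ by $x_i$ therefore satisfies
$$
L_i^*L_ix^a=\frac{a_i+1}{|a|+1}\,x^a.\tag{6}
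$$
In particular, $\sum_iL_i^*L_i-1$ is compact.

A $q$-commuting system has $\mathcal F=I^\perp$ for a homogeneous two-sided ideal $I\subseteq A$. If $P$ projects onto $\overline I$, then $S_i=(1-P)L_i|_{\mathcal F}$. So it suffices to show that each $(1-P)L_i^*P$ is compact.

**Step 1: splitting the ideal.** Put $\lambda_i(a)=\sum_{j>i}a_j-\sum_{j<i}a_j$, so that $x_ix^a=q^{\lambda_i(a)}x^ax_i$. Choose finitely many homogeneous generators of $I$ as a left ideal, of degrees at most $r$.

Suppose $x^bg\in I$, where $g$ is homogeneous of degree at most $r$. Split $g=\sum_{|t|\le r}g_t$ according to the value $t$ of $\lambda_i$ on its exponents. For $0\le k\le2r$, the element $x_i^{2r-k}x^bgx_i^k\in I$ is a nonzero multiple of $x^{b+2re_i}\sum_tq^{-kt}g_t$. The numbers $q^{-t}$ are distinct, so inverting a Vandermonde matrix gives $x^{b+2re_i}g_t\in I$ for every $t$.

Given a generator $g$ and an exponent $b$, start from $g$ and apply this splitting once for each $i$ with $b_i\ge2r$. Then multiply on the left by the remaining monomial. This writes $x^bg$ as a sum of elements $x^bg'\in I$, where each such $\lambda_i$ is constant on the exponents of $g'$.

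Call $a,a'\in\mathbb Z_+^d$ *adjacent* if
$$
|a|=|a'|,\qquad\|a-a'\|_\infty\le r,\qquad\lambda_i(a)=\lambda_i(a')\ \text{ whenever }\max(a_i,a_i')\ge3r .
$$
Any two exponents of one element $x^bg'$ are adjacent. Hence $I=\bigoplus_\Lambda I_\Lambda$, where $\Lambda$ runs over the connected components of this graph and $I_\Lambda$ consists of the elements of $I$ supported in $\Lambda$.

**Step 2: the components have bounded diameter.** For $J\subseteq\{1,\dots,d\}$, call a path a *$J$-path* if all its vertices have $a_j\ge3r$ for $j\in J$. We show by downward induction on $J$ that the endpoints $a,a'$ of a $J$-path satisfy $\|a-a'\|_\infty\le C_J$ for some constant $C_J$.

Let $k\notin J$. If $a_k'\ge3r$, take the longest terminal segment on which the $k$th coordinate is at least $3r$. It is a $(J\cup\{k\})$-path, and it starts either at $a$ or at a vertex whose $k$th coordinate is less than $4r$. So $a_k'\le a_k+4r+C_{J\cup\{k\}}$, and this is trivial if $a'_k<3r$. By symmetry, $|a_k'-a_k|\le4r+C_{J\cup\{k\}}$.

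The vector $a'-a$ lies in the subspace
$$\Big\{v\in\mathbb R^d:\sum_iv_i=0,\ \lambda_j(v)=0\text{ for }j\in J\Big\}.$$
On this subspace, $v\mapsto(v_k)_{k\notin J}$ is injective. Indeed, if $v\neq0$ is supported in $J$ and $v_j$ is its first nonzero coordinate, then $\lambda_j(v)=-v_j\ne0$. So the bounds outside $J$ bound all of $a'-a$. This also covers the initial case $J=\{1,\dots,d\}$.

Taking $J=\emptyset$, every component has diameter at most $C=C_\emptyset$.

**Step 3: the estimate.** Fix $i$. The right ideals $\{f:x_i^kf\in I\}$ increase with $k$, so they stabilize at some $k=s$. Hence $I\cap x_i^{s+1}A\subseteq x_iI$. Let $\Lambda$ be a component in degree $n\ge1$, and let $f\in I_\Lambda$.

If some $a\in\Lambda$ has $a_i\le s$, then (6) gives $\|L_i^*f\|\le\sqrt{(s+C)/n}\,\|f\|$.

Otherwise $f=L_if'$, with $f'\in I$ supported in $\Lambda-e_i$, and $\|f'\|\le\sqrt n\,\|f\|$ by (6). Fix $a\in\Lambda$. By (6) again,
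$$
\Big\|L_i^*f-\frac{a_i}{n}f'\Big\|\le\frac Cn\|f'\|\le\frac C{\sqrt n}\|f\|.
$$

In both cases, $L_i^*f$ differs from an element of $I$ by a vector supported in $\Lambda-e_i$, of norm at most $C'n^{-1/2}\|f\|$. Here $C'$ does not depend on $\Lambda$. These errors are orthogonal for different $\Lambda$. So $(1-P)L_i^*P$ has norm at most $C'n^{-1/2}$ in degree $n$, and it is compact. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

Let $F=\mathbb C^2$ and $E=F\oplus\mathbb Cz$. Given subspaces $N_n\subseteq F^{\otimes n}$ with $N_0=\mathbb C$ and $N_{n+1}\subseteq F\otimes N_n$, put
$$X(n)=F^{\otimes n}\oplus(N_{n-1}\otimes z)\qquad(n\ge1).$$
This is a subproduct system.

Since $z\otimes E\perp X(2)$, a fully coisometric representation has
$$T_z=T_z(T_1T_1^*+T_2T_2^*+T_zT_z^*)=0.$$
Conversely, every row contraction $(T_1,T_2,0)$ is a representation, because $F^{\otimes n}\subseteq X(n)$. For fully coisometric $T$ and $\ell\ge1$,
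$$
(p_{m+\ell}\otimes1)(\eta\otimes\widetilde T_\ell^*h)=(P_{F^{\otimes m}}\eta)\otimes\widetilde T_\ell^*h.\tag{7}
$$
So (V) holds exactly when $T_i^*T_j=\delta_{ij}1$ for $i,j\in\{1,2\}$.

**Choice of the $N_n$.** Let $C_n:F\otimes H_n\to H_{n+1}$ be any coisometries between finite-dimensional spaces, with $H_0=\mathbb C$. Define isometries $j_n:H_n\to F^{\otimes n}$ by $j_0=1$ and $j_{n+1}=(1\otimes j_n)C_n^*$, and put $N_n=j_nH_n$. Under the identifications $N_n\otimes z\cong H_n$, the row $[S_1\ S_2]$ acts as $C_n$, and $S_z$ acts as zero.

Choose a sequence of matrix row coisometries $A^{(k)}=[A_1^{(k)}\ A_2^{(k)}]$ such that every row coisometry of two square matrices is the limit of a subsequence. Choose the $C_n$ to contain, for each $k$, a run of $k$ consecutive copies of $A^{(k)}$. Between runs, change the dimension in steps of one. This is possible because $r+1\le2r$ for $r\ge1$.

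**Gram positivity.** Compression to the space $N_n\otimes z$ at the start of the $k$th run is a ucp map. It sends $S_\alpha^*S_\beta$ to $A_\alpha^{(k)*}A_\beta^{(k)}$ for $|\alpha|=|\beta|\le k$, where $A^{(k)}_z=0$. Passing to limits, every matrix row coisometry $(A_1,A_2,0)$ is Gram positive.

A matrix row contraction $[B_1\ B_2]$ is the restriction to an invariant subspace of the row coisometry
$$
A_1=\begin{pmatrix}B_1&(1-B_1B_1^*-B_2B_2^*)^{1/2}\\0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}B_2&0\\0&1\end{pmatrix}.
$$
Compressing the ucp map shows that $(B_1,B_2,0)$ is Gram positive.

Finally, let $(T_1,T_2,0)$ be any row coisometry on $H$. Apply the last statement to $B_i=eT_ie$, where $e$ increases through the finite-rank projections. Then $B_\alpha^*B_\beta\to T_\alpha^*T_\beta$ weakly and $e\to1$. So $T$ is Gram positive, and it is extendable by Theorem A.

Taking $T_i=u_i/\sqrt2$, with $u_1,u_2$ the universal unitaries, gives a surjection $\mathcal O(X)\to C^*(\mathbb F_2)$. The latter algebra is not exact (Wassermann), and exactness passes to quotients (Kirchberg); see [BO, §§3.7 and 9.4]. ∎

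**Remark.** The choice $N_n=F^{\otimes n}$ gives a system with the same fully coisometric representations and the same vectors (7). There $S_1,S_2$ are isometries with orthogonal ranges, so only Cuntz families extend. Hence no condition depending only on $T$ and the vectors in (V) can characterize extendability.

## 7. Proof of Theorem E

An ideal $\mathcal J$ of $\mathcal T$ is a *boundary ideal* if the quotient map is completely isometric on $\mathcal T_+$. The C\*-envelope is the quotient by the largest boundary ideal [BL, Chapter 4].

By the Rieffel correspondence [RW, §3.3], the ideals of $\mathcal K(\mathcal F)$ are exactly
$$
\mathcal K(\mathcal FJ)=\overline{\operatorname{span}}\{S_n(\zeta)\,\hat a\,S_m(\xi)^*:a\in J\},
$$
for ideals $J$ of $M$. The matrix coefficients $\langle\zeta,k\xi\rangle$ of any $k\in\mathcal K(\mathcal FJ)$ lie in $J$.

Fix a faithful nondegenerate representation of $M$ on $\mathcal D$. Put $H=\mathcal F\otimes\mathcal D$, and let $\rho(x)=x\otimes1$. This is a faithful representation of $\mathcal L(\mathcal F)$.

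### Every boundary ideal $\mathcal J$ lies in $\mathcal K(\mathcal FJ_X)$

The homomorphism $x+\mathcal J\mapsto\rho(x)$, for $x\in\mathcal T_+$, is completely contractive. It remains so on the unitization [BL, Theorem 2.1.13]. The theorems of Arveson and Stinespring give a \*-representation $\pi$ of $\mathcal T$ on some $K\supseteq H$ with
$$\pi(\mathcal J)=0,\qquad P_H\pi(x)|_H=\rho(x)\quad(x\in\mathcal T_+).$$
Let $\iota:H\to K$ be the inclusion, and put $\partial(x)=\pi(x)\iota-\iota\rho(x)$. Then
$$
\partial(xy)=\pi(x)\partial(y)+\partial(x)\rho(y).\tag{8}
$$
Parts (b) and (a) of Lemma 1 give, respectively,
$$
\partial(S_n(\zeta))=0,\qquad\partial(S_n(\zeta)^*)\rho(Q_{\ge n})=0.\tag{9}
$$

**Step 1: $\mathcal J\cap\mathcal B=0$.** By (8) and (9), the elements $b\in\mathcal B$ with $\partial(b)=\partial(b^*)=0$ form a C\*-algebra containing $S_0(M)$. Elements of $\mathcal B$ preserve levels, so for such $b$,
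$$\partial(S_n(\zeta)^*bS_n(\xi))=\partial(S_n(\zeta)^*)\rho(bS_n(\xi))=0.$$
By minimality of $\mathcal B$, we get $\partial(\mathcal B)=0$. Hence $\pi$ is faithful on $\mathcal B$.

**Step 2: $\mathcal J\subseteq\mathcal K(\mathcal F)$.** Let $\mathcal N$ be the closed span of $B(H,K)\rho(\mathcal K(\mathcal F))$. By (8), the set $\{x\in\mathcal T:\partial(x)\in\mathcal N\}$ is a closed algebra. By (9) it contains $\mathcal T_+$, and for $a\in M$ and $\eta\in E$,
$$\partial(S_1(a\eta)^*)=\partial(S_1(\eta)^*)\rho(S_0(a^*))=\partial(S_1(\eta)^*)\rho(\hat a^*)\in\mathcal N .$$
Since $ME$ is dense in $E$, and $S_0(M)$ and $S_1(E)$ generate $\mathcal T$, we obtain $\partial(\mathcal T)\subseteq\mathcal N$.

For $x\in\mathcal J$ this says that $\iota\rho(x)\in\mathcal N$. So $\|x-xe_\lambda\|\to0$ for an approximate unit $(e_\lambda)$ of $\mathcal K(\mathcal F)$, and $x$ is compact.

**Step 3.** Let $(k_\mu)$ be an approximate unit of $\mathcal K(E)$. The contractions $1-\widetilde S_1(k_\mu\otimes1)\widetilde S_1^*$ lie in $\mathcal T^1$ and converge pointwise on $\mathcal F$ to $Q_0$. As $\mathcal J$ consists of compact operators, it follows that $Q_0\mathcal J\subseteq\mathcal J$.

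So $\mathcal J$ is an ideal of $\mathcal K(\mathcal F)$, say $\mathcal J=\mathcal K(\mathcal FJ)$. For $a\in J$ we have $\hat a\in\mathcal J\subseteq\mathcal T$, and Step 1 gives $J\cap J_0=0$. Thus $J\subseteq J_X$.

### The ideal $\mathcal J=\mathcal K(\mathcal FJ_X)$ is a boundary ideal

By the definition of $J_X$, this is a gauge-invariant ideal of $\mathcal T$. We first show that $\mathcal J\cap\mathcal B=0$.

Suppose that $b$ is a nonzero positive element of the intersection. It is block diagonal and compact, so $\|bQ_n\|\to0$. Hence $c=(b-\|b\|/2)_+\in\mathcal J\cap\mathcal B$ has a largest level $n$ with $cQ_n\ne0$. Choose $\zeta\in X(n)$ with $a=\langle\zeta,c\zeta\rangle\ne0$. Then $a\in J_X$, and $\hat a=S_n(\zeta)^*cS_n(\zeta)\in\mathcal B$. So $a\in J_X\cap J_0=0$, a contradiction.

Thus $\mathcal B$ embeds in $\mathcal T/\mathcal J$. Extend its \*-representation $b\mapsto\rho(b)|_{X(0)\otimes\mathcal D}$ to a completely positive map $\mathcal T/\mathcal J\to B(\mathcal D)$, and precompose with the gauge average. Let $V^*\pi(\cdot)V$ be a Stinespring dilation, with $\pi$ regarded as a representation of $\mathcal T$ vanishing on $\mathcal J$.

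Since $\mathcal B$ contains all $S_n(\zeta)^*S_n(\xi)$, we have, for all $n,m$,
$$
\langle\pi(S_n(\zeta))V\delta,\ \pi(S_m(\xi))V\delta'\rangle=\langle\zeta\otimes\delta,\ \xi\otimes\delta'\rangle_H .
$$
So $W(\zeta\otimes\delta)=\pi(S_n(\zeta))V\delta$ defines an isometry, and $\pi(x)W=W\rho(x)$ for $x\in\mathcal T_+$. Therefore $\pi$, and with it the quotient map, is completely isometric on $\mathcal T_+$.

Finally, for $E=\mathbb C^d$ we have $Q_0\in\mathcal T$. So $J_X=0$ if $Q_0\in\mathcal B$, and $J_X=\mathbb C$ otherwise. ∎
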